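\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,tikz,url}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Unlocking Chains of Planar Shapes with Two Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Connelly, Demaine,
Demaine, Fekete, Langerman, Mitchell, Rib\'o, and Rote that \emph{slender
adornments} never overlap during a continuous expansive motion of their
bases. Previously, the theorem was derived from Kirszbraun's theorem, by way
of a separate result on symmetric adornments and an analysis of three kinds
of contact. We replace these three steps by one observation: just before two
pieces of the adornments could meet, they fit inside two disjoint disks
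centered on the bases, and expansion keeps such disks apart. The shapes need
not be symmetric or smooth, they may touch, and the motion need only be
continuous.
\end{abstract}

\section{Introduction}

In this paper, we revisit the question of which rigid planar shapes can be
hinged into a chain without any danger that the chain locks. For line
segments the answer is the Carpenter's Rule Theorem
\cite{CDR03,Str05}: a simple open chain can be straightened, and this can be
done by an \emph{expansive} motion, in which no two points of the chain ever
approach each other. Connelly et al.\ \cite{CDD06,CDD10} discovered that such
a motion can carry a surprising amount of cargo. View each shape as an
\emph{adornment} of its \emph{base}, the segment between its two hinges, and
call it \emph{slender} if the distance to each hinge is monotone along each
of its two sides. Their main theorem says that slender adornments that start
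without overlap never overlap while the bases expand.

Why should this be true? The adornments themselves do not expand, and two of
their points may well approach each other. The conference paper \cite{CDD06}
works with a narrower class of shapes, defined by asking the inward normals
of the boundary to hit the base. The general theorem is proved in the journal
paper \cite[Section~4]{CDD10}, which covers each adornment by convex pieces
called \emph{half-lenses} and then takes three steps. First, it invokes
Kirszbraun's theorem \cite{Kir34,Ale84} that disks with no common point
cannot acquire one when their centers move apart. Second, it applies this
to four disks to settle the case of symmetric adornments. Third, it
distinguishes three ways in which two half-lenses can first touch, excluding
one and reducing the other two to the symmetric case by reflection. The result
is surveyed in \cite{Con08}, and the route through Kirszbraun's theorem is
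also the one taught in \cite{Dem10}. We know of no simpler published proof.

We show that two disks suffice, and with them Kirszbraun's theorem gives way
to the triangle inequality. Draw the shortest segment between two disjoint
half-lenses. Unless it ends on a flat edge, its extension hits both bases,
and the two points that it hits are the centers of disjoint disks enclosing
the two half-lenses. These centers only move apart. If the segment does end
on a flat edge, we shrink that half-lens to a point, which is already a disk.

Several ingredients are borrowed. Half-lenses, the fact that a slender
adornment contains them, the use of a first critical time, and the treatment
of a base point as a degenerate half-lens all come from \cite{CDD10}. That
normals hit the base is the defining idea of \cite{CDD06}. Our pair of disks
can be seen as the form taken, for two rigid pairs of centers, by the
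convex-hull condition in the usual proof of Kirszbraun's theorem. What we add
is the direct use of these disks on half-lenses, together with the shrinking
step. Our proof of the main theorem uses no result from the literature; we
prove everything that we need about half-lenses.

\paragraph{Motivation.}
The theorem is the tool that turns hinged dissections into motions that can
be physically performed \cite{AAC08}, and it has been extended to certain
self-touching chains \cite{ADG09}. Shapes in a dissection typically touch, so
it is useful to have a proof in which touching needs no special attention.

\paragraph{Outline.}
Section~\ref{sec:slender} sets up the model and proves two basic properties
of half-lenses. Section~\ref{sec:lenses} gives the two-disk argument, and
Section~\ref{sec:main} deduces the main theorem. Section~\ref{sec:general}
records two by-products, and Section~\ref{sec:conclusion} closes with some
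remarks.

\section{Slender Adornments}
\label{sec:slender}

We use the model of \cite{CDD10} in its full generality.

\subsection{Adorned Chains}

An \emph{adornment} is a compact, simply connected planar shape $A$ with a
distinguished segment $[a,b]\subset A$, its \emph{base}, that joins two
distinct boundary points. The shape is enclosed by two boundary arcs from $a$
to $b$, its \emph{sides}. The sides may touch each other or run along the
base, so a bare segment is allowed. Two adornments \emph{overlap} if one
contains an interior point of the other.

The bases are the bars of a polygonal chain or, more generally, of any finite
straight-line graph whose bars have pairwise disjoint relative interiors. In
particular, a vertex may touch a bar. In a \emph{motion}, the vertices move
continuously for $0\le t\le 1$, the bars keep their lengths, and each bar
carries its adornment rigidly. The motion is \emph{expansive} if the distance
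between any two points carried on the bars is a nondecreasing function of~$t$.

For a base point $p=(1-\lambda)a+\lambda b$ and any point $y$, we have
\begin{equation}
\label{eq:stewart}
\|y-p\|^2=(1-\lambda)\|y-a\|^2+\lambda\|y-b\|^2
          -\lambda(1-\lambda)\|a-b\|^2 .
\end{equation}
Thus a point that gets no farther from $a$ and from $b$ gets no farther from
$p$. Applied twice, \eqref{eq:stewart} also shows that it is enough to
require expansiveness of the vertices.

\subsection{Slender Adornments and Their Half-Lenses}

An adornment is \emph{slender} if, as $z$ travels along either side from $a$
to $b$, the distance $\|z-a\|$ never decreases and the distance $\|z-b\|$
never increases. Take coordinates $z=(s,h)$ with $a=(0,0)$ and $b=(\ell,0)$.
Because $2\ell s=\|z-a\|^2-\|z-b\|^2+\ell^2$, the coordinate $s$ never
decreases along a side. It can stall only if both distances stall, which
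would fix $z$. So the sides are graphs over the base, and
\[
A=\{(s,h): 0\le s\le \ell,\ -g(s)\le h\le f(s)\}
\]
for continuous functions $f,g\ge 0$ that vanish at $0$ and $\ell$.

Define the \emph{body} $A^\circ$ to be the union of the interior of $A$ and
the relative interior of its base. The displayed description shows that
$A^\circ$ is dense in $A$. The sides stay within distance $\ell$ of $a$ and
of $b$, so each point of the body is at distance less than $\ell$ from both.

For any point $x$ at distance less than $\ell$ from both $a$ and $b$, the
\emph{half-lens} $H(x)$ consists of the points $y$ with
\[
\|y-a\|\le\|x-a\| \quad\text{and}\quad \|y-b\|\le\|x-b\|
\]
that lie on the same side of the line $ab$ as $x$, or on that line. It is
compact and convex. If $x$ is on the base, then $H(x)=\{x\}$. Otherwise
$H(x)$ is bounded by two circular arcs, centered at $a$ and $b$ and meeting
at $x$, and by a piece of the base, which we call its \emph{floor}. A
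one-point half-lens has no floor.

\begin{proposition}
\label{prop:inside}
If $A$ is slender and $x\in A^\circ$, then $H(x)\subset A^\circ$.
\end{proposition}

\begin{proof}
This is clear if $x$ is on the base, so say $x=(s,h)$ with $0<h<f(s)$. Let
$y=(s',h')\in H(x)$; then $0<s'<\ell$. Exchanging $a$ and $b$ if necessary,
assume $s'\ge s$. By slenderness,
\[
s'^2+h'^2\ \le\ s^2+h^2\ <\ s^2+f(s)^2\ \le\ s'^2+f(s')^2 .
\]
Hence $0\le h'<f(s')$, and $y\in A^\circ$.
\end{proof}

\subsection{Enclosing a Half-Lens in a Disk}

\begin{proposition}
\label{prop:disk}
Let $u$ be the point of a half-lens $K$ nearest to a point $v\notin K$. If
$u$ is not on the floor of $K$, then there is a base point $p$ such that
$u\in[p,v]$ and $K$ lies in the closed disk of radius $\|u-p\|$ about $p$.
\end{proposition}

\begin{proof}
If $K$ is a point, take $p=u$. Otherwise $K=H(x)$, and $v-u$ is an outward
normal to $K$ at~$u$. If $u\ne x$, then $u$ is interior to one of the two
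arcs, and we let $p\in\{a,b\}$ be the center of that arc. At the corner
$u=x$, the outward normals are the vectors $\mu(x-a)+\nu(x-b)$ with
$\mu,\nu\ge0$, and we let $p=(\mu a+\nu b)/(\mu+\nu)$. Either way, $v-u$ is a
positive multiple of $u-p$, and $\|u-p\|=\|x-p\|$. By \eqref{eq:stewart},
every $y\in K$ satisfies $\|y-p\|\le\|x-p\|$.
\end{proof}

\section{Expanding Half-Lenses Never Get Closer}
\label{sec:lenses}

We now let each half-lens ride on its bar.

\begin{theorem}
\label{thm:lenses}
During an expansive motion, the distance between two half-lenses $K$ and $M$
never decreases.
\end{theorem}

\begin{proof}
Let $\delta(t)$ be their distance at time $t$, a continuous function. Any
part of an expansive motion is expansive, so it suffices to show
$\delta(1)\ge\delta(0)$. If this fails, then $\delta$ first attains its
minimum at some time $t_0>0$, and
\begin{equation}
\label{eq:first}
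\delta(t)>\delta(t_0)\qquad\text{for all } t<t_0 .
\end{equation}

If, at time $t_0$, some point on the floor of $K$ is at distance
$\delta(t_0)$ from $M$, replace $K$ by that point. This preserves
$\delta(t_0)$ and can only raise the other values of $\delta$, so
\eqref{eq:first} still holds. Then do the same for $M$. Now, at time $t_0$,
each remaining floor is farther than $\delta(t_0)$ from the other half-lens.
By continuity, there is a time $t<t_0$ at which each remaining floor is
farther than $\delta(t)$ from the other half-lens.

At this time $t$, take a closest pair $u\in K$, $v\in M$. Neither point is on
its floor, and $u\ne v$ by \eqref{eq:first}. Proposition~\ref{prop:disk}
gives points $p$ and $q$ on the two bases such that $p,u,v,q$ lie on a line
in this order, $K$ lies in the disk about $p$ through $u$, and $M$ lies in
the disk about $q$ through $v$. See Figure~\ref{fig:disks}. The gap between
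these disks is exactly $\|u-v\|=\delta(t)$. Let each disk ride on its bar
until time $t_0$. The disks still contain $K$ and $M$, and their centers have
come no closer. Hence $\delta(t_0)\ge\delta(t)$, contradicting
\eqref{eq:first}.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[rotate=-90,scale=0.95]
  \filldraw[fill=black!15] (2.973,0) arc (0:47.73:2.973)
     arc (132.27:180:2.973) -- cycle;
  \filldraw[fill=black!15] (3.414,3.286) arc (-45:-103:2)
     arc (168.73:135:3.054) -- cycle;
  \draw[very thick] (0,0) -- (4,0);
  \draw[very thick] (2,4.7) -- (4.546,2.154);
  \draw[dashed] (2,0) circle (2.2);
  \draw[dashed] (2,4.7) circle (2);
  \draw (2,0) -- (2,4.7);
  \foreach \y in {0,2.2,2.7,4.7} \fill (2,\y) circle (1.7pt);
  \node[left]  at (2,0)      {$p$};
  \node[right] at (2,4.7)    {$q$};
  \node        at (1.72,2.33) {$u$};
  \node        at (1.8,2.95) {$v$};
  \node        at (2.4,0.7)  {$K$};
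  \node        at (2.55,3.4) {$M$};
\end{tikzpicture}
\caption{The line through a closest pair hits both bases (bold). The two
dashed disks enclose the half-lenses, and the gap between the disks can only
grow.}
\label{fig:disks}
\end{figure}

\section{Slender Adornments Never Overlap}
\label{sec:main}

The main theorem of \cite{CDD10} follows at once.

\begin{theorem}
\label{thm:main}
Attach slender adornments, symmetric or not, to the bars so that no two of
them overlap. Then no two of them overlap at any time of a continuous
expansive motion of the bars.
\end{theorem}

\begin{proof}
Consider two adornments $A$ and $B$. At time $0$ they do not overlap and
their bases have disjoint relative interiors, so $A^\circ$ and $B^\circ$ are
disjoint. Suppose that at some later time $B$ meets the interior of~$A$, say.
Because $B^\circ$ is dense in $B$, there is then a point
$x\in A^\circ\cap B^\circ$. Let $K$ and $M$ be the half-lenses of $x$ over
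the two bases. They meet at this time, so by Theorem~\ref{thm:lenses} they
already met at time~$0$. But $K\subset A^\circ$ and $M\subset B^\circ$ by
Proposition~\ref{prop:inside}, a contradiction.
\end{proof}

As in \cite{CDD10}, unlocking now follows from the Carpenter's Rule Theorem
\cite{CDR03}, which states that every strictly simple polygonal chain (one
whose bars meet only at shared hinges) has an expansive motion ending in a
straight configuration if the chain is open, and in a convex one if it is
closed.

\begin{corollary}
A strictly simple chain with nonoverlapping slender adornments can be
straightened, if open, or convexified, if closed, without overlap. If it is
open, any two such configurations of it are connected by a motion without
overlap.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the motion of \cite{CDR03}. For the last
claim, straighten the first configuration, move it rigidly onto the
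straightened second one, and undo the second straightening.
\end{proof}

\section{Generalizations: Distances and Discrete Expansions}
\label{sec:general}

Theorem~\ref{thm:lenses} controls distance as well as overlap. The following
consequence is noted in \cite[Section~2.3]{CDD10} for shapes with
differentiable sides.

\begin{corollary}
During an expansive motion, the distance between two slender adornments $A$
and $B$ never decreases.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:inside} and the density of the bodies, $\dist(A,B)$
is the infimum of $\dist(H(x),H(y))$ over $x\in A^\circ$ and $y\in B^\circ$.
An infimum of nondecreasing functions is nondecreasing.
\end{proof}

We needed continuity only to get rid of the floors. An adornment that is
symmetric about its base lets us avoid them altogether, and we recover the
symmetric theorem of \cite[Section~3]{CDD10}, again without Kirszbraun's
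theorem. A \emph{discrete expansion} is a second placement of the bars in
which no two of their points are closer than in the first.

\begin{theorem}
Nonoverlapping symmetric slender adornments remain nonoverlapping after any
discrete expansion of the bars.
\end{theorem}

\begin{proof}
Let the \emph{lens} $L(x)$ be the union of $H(x)$ and its mirror image in the
base. For symmetric $A$ and $x\in A^\circ$, Proposition~\ref{prop:inside}
gives $L(x)\subset A^\circ$. A lens is convex and, unless it is a point, is
bounded by two arcs alone. So the proof of Proposition~\ref{prop:disk}
applies to it with no exception for a floor. Two disjoint lenses therefore
lie in disjoint disks centered on their bases, and they are still disjoint
after the expansion. Conclude as in Theorem~\ref{thm:main}, with lenses in
place of half-lenses.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Each hypothesis of Theorem~\ref{thm:main} has a single job. Slenderness puts
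half-lenses inside the bodies, continuity disposes of the floors, and
expansiveness keeps two centers apart. Shared hinges and touching boundaries
need no separate treatment, because the bodies are disjoint even when the
shapes are in contact.

Like the proof in \cite{CDD10}, ours takes the expansive motion as given. It
therefore does not address the question left open in \cite{ADG09}, whether
self-touching open chains can be unfolded when their adornments are slender
but not strictly slender.

\end{document}
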